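# On the existence of metabelian Galois sections on curves without rational points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the weak form of the section conjecture is false for the *geometrically metabelian* fundamental group. Over every number field there are hyperbolic curves which violate the Hasse principle and whose metabelian fundamental exact sequence splits. Over every $p$-adic local field there are curves for which this sequence splits while the three-step solvable one does not.

## §0. Introduction/Statement of the Main Results

The *weak section conjecture* predicts that a proper hyperbolic curve over a number field has a rational point as soon as its fundamental exact sequence splits. A proof of the $p$-adic section conjecture has recently been announced in [OpenAI]. One is led to ask *how much of the fundamental group is needed to detect a point* (cf. the introduction of [Choi]).

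The geometrically abelian quotient is too small, since a divisor of degree $1$ already splits it (cf. [Harari-Szamuely], [Stix]). In two neighbouring problems one further step is enough. Over a $p$-adic field containing the $p$-th roots of unity, a section of the metabelian Galois group of the *function field* of a curve yields a rational point (cf. [Pop]). The components of the real locus of a curve with real points are determined by the two-step nilpotent quotient (cf. [Wickelgren]).

In the other direction, [Hoshi] found non-geometric pro-$p$ sections. In [Saïdi] there are pointless $p$-adic curves with a section of the "étale-by-geometrically abelian" quotient. That quotient does not dominate the metabelian one, because its first step only allows covers which extend to étale covers of a model. Non-geometric sections of the metabelian quotient over $p$-adic fields were constructed in [Saïdi1]. For the full fundamental group, a non-geometric section gives a pointless cover with a section. This deduction is not available in the metabelian setting, since passing to a cover uses up solvable steps. We know of no earlier example, over a number field or a $p$-adic field, of a *pointless* curve with a metabelian section.

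We construct such curves over every number field and every $p$-adic field. The point is that a metabelian section can be assembled one prime $\ell$ at a time, from closed points which depend on $\ell$.

We now introduce notation. Throughout, $k$ is a field of characteristic $0$, with algebraic closure $\overline k$ and absolute Galois group $G_k$. A **curve** is smooth, proper and geometrically connected. It is **hyperbolic** if its genus is at least $2$. Homomorphisms and sections of profinite groups are continuous, and commutator subgroups are closed.

For a hyperbolic curve $X$ over $k$, with jacobian $J$, write
$$1\to \Delta\to \Pi\to G_k\to 1$$
for the exact sequence of étale fundamental groups. Put $\Delta[0]=\Delta$ and $\Delta[m+1]=[\Delta[m],\Delta[m]]$. With $\Pi^{(m)}=\Pi/\Delta[m]$ we obtain
$$1\to \Delta/\Delta[m]\to \Pi^{(m)}\to G_k\to 1. \tag{$0.m$}$$
We call $\Pi^{(2)}$ the **geometrically metabelian** fundamental group of $X$. The **$m$-step weak section conjecture** over $k$ is the assertion that $X(k)\neq\emptyset$ whenever $(0.m)$ splits.

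**Definition 0.1.** Let $\ell$ be a prime. A closed point $x\in X$ is **$\ell$-admissible** if the following hold.

(i) The degree of $x$ is prime to $\ell$.

(ii) For any two points $x',x''\in X(\overline k)$ above $x$, the class $[x'-x'']\in J(\overline k)$ has finite order prime to $\ell$.

We say that $X$ **satisfies the condition $(\star)$** if it has an $\ell$-admissible closed point for every prime $\ell$.

**Remark 0.2.** A curve with a rational point satisfies $(\star)$, and a curve satisfying $(\star)$ has index $1$. No relation is required between the points chosen for different primes.

Our results are as follows.

**Theorem A.** *Let $X$ be a hyperbolic curve over a field $k$ of characteristic $0$. If $X$ satisfies $(\star)$, then $\Pi^{(2)}\to G_k$ **has a section**.*

**Theorem B.** *Let $k$ be a **number field**. There exist hyperbolic curves $X$ over $k$, of arbitrarily large genus, such that*

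*(i) $X(k)=\emptyset$;*

*(ii) $X(k_v)\neq\emptyset$ for every place $v$ of $k$;*

*(iii) $\Pi^{(2)}\to G_k$ has a section.*

*For $k=\mathbb Q$, these properties hold for the smooth projective model of*
$$x^4\,(x^3-108)\,(y^2+y+1)^2\,(y^3-19)^2=1 .$$

Over local fields we can also locate the step at which the obstruction appears.

**Theorem C.** *Let $k$ be a **$p$-adic local field**, i.e., a finite extension of $\mathbb Q_p$. There exist hyperbolic curves $X$ over $\mathbb Q$, of arbitrarily large genus, such that over every subfield of $k$ the sequence $(0.2)$ **splits** and the sequence $(0.3)$ **does not split**. In particular $X(k)=\emptyset$.*

Every finitely generated extension of $\mathbb Q$ embeds in a $p$-adic local field, so Theorem C applies to all these fields. The last result shows that metabelian sections also exist on a familiar class of curves.

**Theorem D.** *Let $X$ be a **hyperelliptic** curve of genus $\gamma\geq2$ with **good reduction** over a $p$-adic local field $k$. If $p\nmid 2\gamma+2$, then $\Pi^{(2)}\to G_k$ has a section.*

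Thus the two-step weak section conjecture fails over every number field and every $p$-adic field. Groups of nilpotency class at most $3$ are metabelian, so the same holds for the geometrically nilpotent quotients of class at most $3$. We do not decide the $m$-step conjecture for $m\geq 3$, and our examples do not contradict Grothendieck's conjecture (cf. Remark 2.3). None of the proofs uses [OpenAI].

## §1. Group-theoretic sections of the geometrically metabelian quotient $\Pi^{(2)}$

We keep the notation of §0. The group $\Delta/\Delta[1]$ is the product $\prod_\ell T_\ell$ of the Tate modules of $J$. Put
$$\Pi^{(1,\ell)}=\Pi^{(1)}\Big/\prod_{\ell'\neq\ell}T_{\ell'} .$$
This is an extension of $G_k$ by $T_\ell$, and $\Pi^{(1)}$ is the fibre product of the $\Pi^{(1,\ell)}$ over $G_k$. A section of $\Pi^{(1)}$ is therefore an arbitrary family $(s_\ell)_\ell$ of sections of the $\Pi^{(1,\ell)}$.

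The first lemma is the profinite form of a theorem of [Gaschütz]. We include a proof because $G_k$ need not be finitely generated, so one cannot simply pass to the limit over finite quotients.

**Lemma 1.1.** *Let $1\to M\to E\to G\to1$ be an exact sequence of profinite groups with $M$ abelian. Suppose that, for every prime $\ell$, it splits over an $\ell$-Sylow subgroup of $G$. Then it splits.*

*Proof.* Write $M=\prod_\ell M_\ell$ with $M_\ell$ pro-$\ell$. Then $E$ is the fibre product over $G$ of the groups $E/\prod_{\ell'\ne\ell}M_{\ell'}$. So we may assume that $M$ is pro-$\ell$. Let $t:H\to E$ be a section over an $\ell$-Sylow subgroup $H$.

The space $\Omega=G/H$ is the inverse limit of the finite sets $G/U$, with $U\supseteq H$ open. These have cardinality prime to $\ell$. Their uniform measures define a $G$-invariant $\mathbb Z_\ell$-valued measure $\mu$ on $\Omega$ of total mass $1$. Continuous $M$-valued functions can be integrated against $\mu$.

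The group $M$ acts simply transitively on the fibres of $E/t(H)\to\Omega$. This map has a continuous section $\sigma$ ([Serre], I, §1.2, Proposition 1). Hence $(m,\omega)\mapsto m\,\sigma(\omega)$ is a homeomorphism $M\times\Omega\to E/t(H)$. Define a continuous function $\Phi:E\times \Omega\to M$ by
$$e\,\sigma(e^{-1}\omega)=\Phi(e,\omega)\,\sigma(\omega).$$
Write $M$ additively, with $E$ acting by conjugation. Then
$$\Phi(ee',\omega)=\Phi(e,\omega)+e\cdot\Phi(e',e^{-1}\omega),\qquad \Phi(m,\omega)=m\quad(m\in M).$$
Put $D(e)=\int_\Omega\Phi(e,\omega)\,d\mu(\omega)$. This function is continuous, since $\Phi$ is locally constant on the compact space $E\times\Omega$ modulo any open subgroup of $M$. By invariance of $\mu$,
$$D(ee')=D(e)+e\cdot D(e'),\qquad D(me)=m+D(e)\quad(m\in M).$$
The first identity shows that $D^{-1}(0)$ is a closed subgroup of $E$. The second shows that it meets each coset of $M$ exactly once. So it maps isomorphically onto $G$. ∎

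We call a section $s_\ell:G_k\to\Pi^{(1,\ell)}$ **Sylow-liftable** if its restriction to some $\ell$-Sylow subgroup $H_\ell\subseteq G_k$ lifts to a homomorphism $t_\ell:H_\ell\to\Pi$.

**Proposition 1.2.** *Let $s=(s_\ell)_\ell$ be a section of $\Pi^{(1)}\to G_k$. If every $s_\ell$ is Sylow-liftable, then $s$ lifts to a section of $\Pi^{(2)}\to G_k$.*

*Proof.* Pulling back $\Pi^{(2)}\to\Pi^{(1)}$ along $s$ gives an extension
$$1\to\Delta[1]/\Delta[2]\to E\to G_k\to1 \tag{1.1}$$
with abelian kernel. Its sections are the lifts of $s$.

Fix $\ell$, and let $\overline t_\ell$ be the composite of $t_\ell$ with $\Pi\to\Pi^{(1)}$. The sections $\overline t_\ell$ and $s|_{H_\ell}$ differ by a continuous cocycle of $H_\ell$ with values in $T'=\prod_{\ell'\neq\ell}T_{\ell'}$. As $H_\ell$ is pro-$\ell$, this cocycle is a coboundary modulo $nT'$ for every $n\geq 1$. By compactness of $T'$ it is a coboundary.

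After conjugating $t_\ell$ by an element of $\Delta$, we therefore have $\overline t_\ell=s|_{H_\ell}$. Then $t_\ell$ splits (1.1) over $H_\ell$, and Lemma 1.1 applies. ∎

The closest earlier statement is [Saïdi], Proposition 1.6. It lifts a section through an abelian kernel, over a $p$-adic field, when all its étale neighbourhoods have index $1$.

We next give two sources of Sylow-liftable sections.

**Lemma 1.3.** *If $X$ has an $\ell$-admissible closed point $x$, then $\Pi^{(1,\ell)}\to G_k$ has a Sylow-liftable section.*

*Proof.* Let $x_1,\dots,x_d$ be the geometric points above $x$. Choose $n$ prime to $\ell$ which kills all the classes $[x_i-x_j]$. The morphism
$$\alpha:X\to J,\qquad z\mapsto n\,[\,d\,z-(x_1+\dots+x_d)\,]$$
is defined over $k$, and $\alpha(x_1)=0$.

On $T_\ell$ it induces multiplication by the $\ell$-adic unit $nd$. It thus identifies $\Pi^{(1,\ell)}$ with the geometrically pro-$\ell$ fundamental group of $J$. Let $s_\ell$ be a section corresponding to the origin of $J$.

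Let $U\subseteq G_k$ be the stabiliser of $x_1$, and $t:U\to\Pi$ a section defined by $x_1$. Since $\alpha(x_1)=0$, the image of $t$ in $\Pi^{(1,\ell)}$ is $T_\ell$-conjugate to $s_\ell|_U$. So a $\Delta$-conjugate of $t$ lifts $s_\ell|_U$. Finally, $U$ has index $d$ prime to $\ell$, so it contains an $\ell$-Sylow subgroup of $G_k$. ∎

The second source uses two devices from [Saïdi], §1: sections pulled back from the special fibre, and an inverse limit of finite sets of sections.

**Lemma 1.4.** *Let $k$ be a $p$-adic local field, and suppose that $X$ has good reduction. For every $\ell\neq p$, the projection $\Pi^{(1,\ell)}\to G_k$ has a Sylow-liftable section.*

*Proof.* Let $\mathcal X$ be the smooth model, and $\mathcal X_s$ its special fibre over the residue field $F$. By the theory of specialisation ([Grothendieck], Exposé X), $\Pi^{(1,\ell)}$ is the pullback, along $G_k\to G_F$, of the corresponding quotient of $\pi_1(\mathcal X_s)$. That quotient has a section because $G_F\simeq\widehat{\mathbb Z}$. Let $s_\ell$ be its pullback, and let $H$ be an $\ell$-Sylow subgroup of $G_k$.

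Let $X_n\to X$ be the cover defined by the open subgroup $\ell^nT_\ell\cdot s_\ell(G_k)$. It extends to an étale cover of $\mathcal X$ with smooth, geometrically connected special fibre. By the Weil bound and Hensel's lemma, $X_n$ has a point over an unramified extension $k'/k$ of degree prime to $\ell$. We have $H\subseteq G_{k'}$. Hence the set $S_n$ of sections $H\to\Pi$ which agree with $s_\ell$ in $\Pi^{(1,\ell)}/\ell^nT_\ell$ is nonempty.

The group $H$ embeds in the tame quotient of $G_k$, so it is topologically generated by two elements. For each characteristic open subgroup $N\subseteq\Delta$ there are therefore only finitely many sections $H\to\Pi/N$. So the sections $H\to\Pi$ form a profinite set. The $S_n$ form a decreasing sequence of nonempty closed subsets, and any element of their intersection lifts $s_\ell|_H$. ∎

## §2. Proof of Theorems A, B, C and D

*Proof of Theorem A.* Lemma 1.3 provides a Sylow-liftable section $s_\ell$ for every $\ell$. Apply Proposition 1.2. ∎

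**Remark 2.1.** Let $\mathcal N$ be the kernel of $G_{k(X)}\to\Pi^{(1)}$. Under $(\star)$, even the larger quotient $G_{k(X)}/[\mathcal N,\mathcal N]$ splits over $G_k$. Indeed, the section $t$ in Lemma 1.3 lifts to $G_{k(X)}$ by means of Puiseux expansions at $x_1$. The proof of Proposition 1.2 then applies with $G_{k(X)}$ in place of $\Pi$.

All the curves in Theorems B and C come from the following construction.

**Lemma 2.2.** *Let $C$ be a curve over $k$ and $o\in C(k)$. Let $\varphi\in k(C)$ have polar divisor $b\cdot o$ and at least one simple zero. Let $g\in k[Y]$ be separable of degree $a\geq1$. Then the equation*
$$\varphi\cdot g(y)=1$$
*defines a curve $X$ over $k$ with a morphism $\pi:X\to C$ of degree $a$, and the following hold.*

*(i) The function $y$ gives a $G_k$-equivariant bijection from the geometric points above $o$ to the roots of $g$. The difference of any two of these points is killed by $b$.*

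*(ii) Above each simple zero $z\in C(\overline k)$ of $\varphi$ there is a single point $P_z$. If $z,z'$ are simple zeros and $N[z-z']=0$, then $aN[P_z-P_{z'}]=0$.*

*(iii) $2\operatorname{genus}(X)-2\geq ab-a-2b$.*

*Proof.* Extend the normalised valuation at a simple zero $z$ to an algebraic closure of $\overline k(C)$. A solution of $g(y)=1/\varphi$ has valuation $-1/a$. So $g(Y)-1/\varphi$ is irreducible over $\overline k(C)$, and $\pi^*z=aP_z$. This gives the first assertion and (ii).

The fields $k(C)$ and $k(y)$ have degrees $b$ and $a$ over $k(\varphi)$. Hence $y:X\to\mathbb P^1$ has degree $b$. A geometric point $Q$ lies above $o$ if and only if $y(Q)$ is a root $\beta$ of $g$. In that case
$$\operatorname{ord}_Q(y-\beta)=\operatorname{ord}_Q\,g(y)=-\operatorname{ord}_Q\varphi\geq b .$$
So $y^*(\beta)=b\,Q$. This proves (i), as all fibres of $y$ are linearly equivalent. The Riemann–Hurwitz formula for $y$ gives $2\operatorname{genus}(X)-2\geq-2b+a(b-1)$, which is (iii). ∎

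In the next proof the Hasse principle is violated in the manner of [Poonen], by controlling the fibres over the finitely many rational points of an auxiliary curve.

*Proof of Theorem B.* By Hilbert's irreducibility theorem there is an algebraic integer $t\in k$ such that both factors of
$$g(Y)=(Y^3+Y+t)\,(Y^2+27t^2+4)$$
are irreducible over $k$.

We claim that $g$ has a root in every completion $k_v$. At an archimedean place the cubic has a root. At a finite place the reduction of the cubic is not of the form $(Y-\rho)^3$, since this would force $3\rho=0$ and $3\rho^2=1$. So the reduction either has a simple root in the residue field or is irreducible. In the first case Hensel's lemma applies. In the second, the cubic splits over the unramified cubic extension of $k_v$. Its discriminant $-27t^2-4$ is then a square in $k_v$, so the quadratic factor has a root.

Let $b\geq7$ be a prime. Let $h\in k[x]$ be the product of two monic irreducible polynomials of degrees $2$ and $b-2$. Let $C$ be the curve $w^2=h(x)$, and $o$ its point at infinity. The function $w$ has polar divisor $b\cdot o$. Its zeros are the Weierstrass points other than $o$. They are simple, and none is rational.

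The set $C(k)$ is finite by [Faltings]. By Hilbert's irreducibility theorem, we can choose $c\in k^\times$ such that $w(z)g(Y)-c$ is irreducible over $k$ for every $z\in C(k)\setminus\{o\}$. Apply Lemma 2.2 with $\varphi=w/c$ and $a=5$. The resulting curve $X$ has genus at least $(3b-3)/2$. We check the three properties.

(i) There is no rational point above any $z\in C(k)\setminus\{o\}$, by the choice of $c$. There is none above $o$, because $g$ has no root in $k$.

(ii) The reduced fibre above $o$ is $\operatorname{Spec}k[Y]/(g)$, which has a point over every $k_v$.

(iii) The fibre above $o$ consists of two closed points, of degrees $2$ and $3$. By Lemma 2.2 (i), for each $\ell\neq b$ one of them is $\ell$-admissible. The quadratic factor of $h$ gives two conjugate Weierstrass points, whose difference is killed by $2$. By Lemma 2.2 (ii), above them lies a closed point of degree $2$ whose geometric points differ by a class killed by $10$. This point is $b$-admissible. So $X$ satisfies $(\star)$, and Theorem A applies.

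We turn to the explicit example. Take $g=(Y^2+Y+1)(Y^3-19)$, a polynomial considered in [Berend-Bilu]. It has a real root and no rational root. The first factor has a root in $\mathbb Q_p$ for $p\equiv1\pmod 3$. The second has one for $p\equiv2\pmod3$, and also for $p=3$ since $19\equiv1\pmod 9$.

Let $C$ be the elliptic curve $w^2=x^3-108$, with origin $o$. It is isomorphic to the cubic $u^3+v^3=4$, and $C(\mathbb Q)=\{o\}$ ([Cremona], Table 1, curve 108A2). The function $\varphi=x^2w$ has polar divisor $7\cdot o$. It has simple zeros at the three conjugate points of order $2$.

Apply Lemma 2.2. Eliminating $w$ gives the equation in the statement. Properties (i) and (ii) follow from the description of the fibre above $o$. That fibre contains an $\ell$-admissible point for every $\ell\neq7$. Above the points of order $2$ lies a closed point of degree $3$ with differences killed by $10$, and it is $7$-admissible. Theorem A gives (iii). ∎

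**Remark 2.3.** The explicit curve maps onto an elliptic curve of analytic rank $0$. According to [OpenAI] (cf. also [Zhou], Remark 2.7), the section conjecture holds for such curves. Granting this, its full fundamental exact sequence does not split.

Theorem C requires two more lemmas. The first is known (cf. [Stix]).

**Lemma 2.4.** *Let $Y$ be a hyperbolic curve over a $p$-adic local field $k$ whose geometrically abelian fundamental group splits over $G_k$. For every odd prime $\ell\neq p$, the curve $Y$ has a closed point of degree prime to $\ell$.*

*Proof.* By [Harari-Szamuely], Theorem 1.2, the class of $\operatorname{Pic}^1_Y$ lies in the maximal divisible subgroup of $H^1(k,J_Y)$. By Tate duality, $H^1(k,J_Y)$ is dual to $J_Y(k)$, which has an open pro-$p$ subgroup. So the maximal divisible subgroup is $p$-primary, and the period of $Y$ is a power of $p$. The index divides twice the period ([Lichtenbaum], Theorem 7). ∎

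The second is an elementary piece of Smith theory. Graphs are finite and oriented, and group actions preserve the orientation. We write $\Lambda^S$ for the subgraph fixed by a group $S$.

**Lemma 2.5.** *Let $\Lambda$ be a connected graph, and $\widetilde\Lambda\to\Lambda$ the covering with group $H_1(\Lambda,\mathbb F_\ell)$. Let a finite $\ell$-group $S$ act compatibly on both. Let $A,B\subseteq\widetilde\Lambda$ be nonempty, connected, $S$-stable subgraphs, with images $\overline A,\overline B$ in $\Lambda$. Then $\overline A$ and $\overline B$ lie in the same connected component of*
$$\Theta=\overline A\cup\overline B\cup\Lambda^S .$$

*Proof.* Choose a path from a vertex $u\in A$ to a vertex $v\in B$. Let $c\in C_1(\Lambda,\mathbb F_\ell)$ be its image, so that $\partial c=\overline v-\overline u$.

For $\sigma\in S$, the path and its translate by $\sigma$ can be joined into a loop by paths inside $A$ and $B$. A loop in $\widetilde\Lambda$ has image zero in $H_1(\Lambda,\mathbb F_\ell)\subseteq C_1(\Lambda,\mathbb F_\ell)$. So $\sigma c-c$ is supported on $\Theta$. Write $c=c_0+c_1$, with $c_0$ supported on the edges of $\Theta$ and $c_1$ on the other edges. Then $c_1$ is $S$-invariant.

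Let $\Theta_0$ be the component of $\Theta$ containing $\overline A$. It is $S$-stable. Let $\varepsilon:C_0(\Lambda,\mathbb F_\ell)\to\mathbb F_\ell$ be the sum of the coefficients at the vertices of $\Theta_0$. This functional is $S$-invariant, and $\varepsilon(\partial c_0)=0$. An edge outside $\Theta$ has an $S$-orbit of cardinality divisible by $\ell$, so also $\varepsilon(\partial c_1)=0$. Thus $\varepsilon(\overline v)=\varepsilon(\overline u)=1$, and $\overline v\in\Theta_0$. ∎

The idea of studying a section through the fixed points of Sylow subgroups on dual graphs is due to [Pop-Stix]. We use it on a single metabelian cover.

*Proof of Theorem C.* Let $\mathcal O_k$ be the ring of integers of $k$, and $F$ its residue field.

*Step 1: the curve.* Choose odd primes $r>r'$, different from $p$ and not dividing $[F:\mathbb F_p]$. Choose monic polynomials $g_1,g_2,g_3$ with integer coefficients, of degrees $r,r',r'$, whose reductions modulo $p$ are distinct and irreducible. This is possible since $(p^{r'}-p)/r'\geq2$. The reductions remain irreducible over $F$. Put
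$$g=g_1g_2,\qquad f=g_1g_2g_3,\qquad a=r+r',\qquad b=r+2r' .$$
Then $\gcd(a,b)=1$. Let $X$ be the curve over $\mathbb Q$ defined by
$$f(x)\,g(y)=p .$$
It is given by Lemma 2.2 with $C=\mathbb P^1$ and $\varphi=f(x)/p$. It is hyperbolic, and its genus tends to infinity with $r$.

Let $\ell$ be a prime. Both $f$ and $g$ have an irreducible factor of degree prime to $\ell$. If $\ell\nmid b$, Lemma 2.2 (i) gives an $\ell$-admissible point. If $\ell\mid b$, then $\ell\nmid a$, and Lemma 2.2 (ii) with $N=1$ gives one. By Theorem A, the sequence $(0.2)$ splits over $\mathbb Q$.

The sequence $(0.m)$ over a larger field is the pullback of the one over a smaller field. Hence $(0.2)$ splits over every subfield of $k$, and it suffices to show that $(0.3)$ does not split over $k$. From now on we work over $k$.

*Step 2: the dual graph.* Let $\mathcal X\subset\mathbb P^1\times\mathbb P^1$ be the $\mathcal O_k$-scheme defined by the bihomogeneous form of the equation.

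Its generic fibre is smooth. At infinity this follows from the separability of $f$ and $g$. An affine singular point would satisfy $f'(x)=g'(y)=0$. Since $f$ and $g$ are monic with separable reduction, $f(x)$ and $g(y)$ would then have valuation at most $0$, contradicting $f(x)g(y)=p$. So $\mathcal X$ is a proper flat model of $X$.

The geometric special fibre $\overline{\mathcal X}_s$ is the reduced union of $b$ lines of one ruling and $a$ lines of the other. Its dual graph $\Gamma$ is complete bipartite. We orient all edges from the first class of vertices to the second. The group $G_k$ acts on $\Gamma$ through a cyclic group of order $rr'$, and *it fixes no vertex*.

The components are projective lines, so $\pi_1(\overline{\mathcal X}_s)$ is the profinite completion of $\pi_1(\Gamma)$. The special fibre is geometrically reduced, so the specialisation map $\Pi\to\pi_1(\mathcal X_s)$ sends $\Delta$ onto $\pi_1(\overline{\mathcal X}_s)$ ([Grothendieck], Exposé X, §2).

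Consider the coverings
$$\Gamma_2\to\Gamma_1\to\Gamma,$$
where $\Gamma_1\to\Gamma$ has group $H_1(\Gamma,\mathbb F_{r'})$ and $\Gamma_2\to\Gamma_1$ has group $H_1(\Gamma_1,\mathbb F_r)$. They are the dual graphs of étale covers of $\overline{\mathcal X}_s$ defined by characteristic subgroups. So $\Pi$ acts on this tower of oriented graphs.

Let $N\subseteq\Delta$ be the open subgroup corresponding to $\Gamma_2$. It is normal in $\Pi$, acts trivially on the tower, and contains $\Delta[2]$.

*Step 3: fixed vertices.* Suppose that $s:G_k\to\Pi^{(3)}$ is a section. Let $\Pi_Y\subseteq\Pi$ be the inverse image of $(N/\Delta[3])\cdot s(G_k)$. It defines an étale cover $Y\to X$, where $Y$ is a curve over $k$ with geometric fundamental group $N$. Since $[N,N]\supseteq\Delta[3]$, the section $s$ splits the geometrically abelian fundamental group of $Y$.

Let $\mathfrak G$ be the image of $\Pi_Y$ in the automorphism group of the tower. It is a finite quotient of $\Pi_Y/N=G_k$.

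Let $\ell\in\{r,r'\}$. By Lemma 2.4, $Y$ has a closed point of degree prime to $\ell$. The image in $\mathfrak G$ of its decomposition group has index prime to $\ell$. By properness of $\mathcal X$, this decomposition group maps into the decomposition group of a closed point of $\mathcal X_s$. It therefore fixes a vertex or an oriented edge of $\Gamma_2$, and in either case a vertex. Thus *every $\ell$-Sylow subgroup of $\mathfrak G$ fixes a vertex of $\Gamma_2$.*

*Step 4: the contradiction.* The group $\mathfrak G$ is an extension of a metacyclic group by a $p$-group. It is solvable, so it has a Hall $\{r,r'\}$-subgroup $S$. This subgroup is metacyclic, hence supersolvable. As $r>r'$, its $r$-Sylow subgroup $R$ is normal. Let $R'$ be an $r'$-Sylow subgroup of $S$, so that $S=RR'$. The group $S$ maps onto the cyclic group of order $rr'$ acting on $\Gamma$. So $S$ fixes no vertex of $\Gamma$.

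The subgraph $\Gamma_2^R$ is nonempty by Step 3, and it is $R'$-stable. Apply Lemma 2.5 to $\Gamma_2\to\Gamma_1$ and the group $R$, taking for $A$ and $B$ any two $R$-fixed vertices. It shows that the image of $\Gamma_2^R$ lies in a single component $Z$ of $\Gamma_1^R$. Hence $Z$ is $R'$-stable.

By Step 3 again, $R'$ fixes a vertex of $\Gamma_1$. Apply Lemma 2.5 to $\Gamma_1\to\Gamma$ and the group $R'$, with $A=Z$ and $B$ this vertex. Since $\overline B\subseteq\Gamma^{R'}$, it follows that $\overline Z$ meets $\Gamma^{R'}$. But $\overline Z\subseteq\Gamma^R$. So $S=RR'$ fixes a vertex of $\Gamma$, a contradiction. ∎

*Proof of Theorem D.* The hypothesis implies that $p$ is odd. It also implies that the $2\gamma+2$ Weierstrass points include a Galois orbit of cardinality prime to $p$. Differences of Weierstrass points are killed by $2$, so this orbit is a $p$-admissible closed point. Apply Lemma 1.3 for $\ell=p$, Lemma 1.4 for $\ell\neq p$, and then Proposition 1.2. ∎

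**Remark 2.6.** Theorem D includes pointless curves. Suppose that $p\geq5$, let $q$ be the cardinality of the residue field, and let $\epsilon$ be a non-square unit. The curve
$$y^2=\epsilon\,(x^{2q-2}-x^{q-1}+1)$$
has good reduction, and $2\gamma+2=2q-2$ is prime to $p$. The right-hand side reduces to $\epsilon$ at every $x\in\mathbb F_q$, and its leading coefficient is $\epsilon$. So the special fibre, and hence the curve, has no rational point. For instance, the genus $3$ curve $y^2=2(x^8-x^4+1)$ over $\mathbb Q_5$ has a metabelian section and no rational point.
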